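\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The Optimal Length of Locally Repairable Codes with Functional Repair for Any Number of Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes of length $n$ and dimension $k$ in which up to $t$ failed nodes can be replaced one after another, each newcomer contacting at most $r$ nodes. Song and Yuen bounded the length of such codes under functional repair for $t\in\{2,3\}$ and asked for the optimal length when $t\geq4$. We prove that
$n\geq k+\lceil k\sum_{j=1}^{t}r^{-\lceil j/2\rceil}\rceil$
for all parameters, even for nonlinear codes. For general $t$, this was known for linear codes with exact repair and $r\geq3$.

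Binary codes with exact repair attain the bound for every $k\geq4r^t$. For fixed $t\geq4$ they attain it for every $k$ beyond $O(r^{3t/4}\log^3r)$, whereas the previous rate-optimal construction has length $O(r^{5t/4+7/4})$. More precisely, we show that the dimension from which the bound is attained is governed by the size of the smallest graph with average degree of order $r$ and girth greater than $t$. The converse part holds for linear exact repair when $t\geq3$, and for arbitrary functional repair when $t\geq3$ is odd. For $t=2$, we find the optimal length for all $k>r$ and show that functional repair can be strictly better than linear exact repair.
\end{abstract}

\begin{IEEEkeywords}
Distributed storage, locally repairable codes, functional repair, sequential recovery, girth.
\end{IEEEkeywords}

\section{Introduction}

In a distributed storage system, a file of $k$ symbols is encoded into $n$ symbols that are kept on different nodes. When a node fails, a newcomer computes a replacement from other nodes. The repair is \emph{exact} if the replacement equals the lost symbol. It is \emph{functional} if we only ask that the file stay recoverable and that later failures stay repairable \cite{Dimakis}. A locally repairable code (LRC) allows each newcomer to contact at most $r$ nodes \cite{Gopalan}. This paper is about the least possible length of an LRC when several nodes may fail together.

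\subsection{Local Repair for Multiple Node Failures}

In the sequential approach of Prakash, Lalitha and Kumar \cite{PLK}, up to $t$ failed nodes are repaired in a suitable order, and each newcomer may help the later ones. Put
\begin{equation}\label{gamma}
\gamma=\sum_{j=1}^{t}r^{-\lceil j/2\rceil}
=\frac1r+\frac1r+\frac1{r^2}+\frac1{r^2}+\cdots\qquad(t\text{ terms}).
\end{equation}
For linear codes with exact repair, the rate bound
\begin{equation}\label{rate}
\frac kn\leq\frac1{1+\gamma}
\end{equation}
was proved for $t=2$ in \cite{PLK}. Balaji, Kini and Kumar \cite{BKK} proved it for all $t$ and all $r\geq3$, settling a conjecture of Song, Cai and Yuen \cite{SCY}. They also constructed binary codes of this rate for particular dimensions, and related the shortest such codes to Moore graphs. In \cite{BKK2} they reduced the length of their construction to $O(r^{5t/4+7/4})$. Short codes for $t\in\{2,3\}$ were studied in \cite{BPK}.

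\subsection{LRC with Functional Repair}

Hollmann \cite{Hollmann} considered local functional repair of a single failure. Song and Yuen \cite{SY} introduced $(n,k,r,t)$-functional LRCs (FLRCs), which include the $(n,k,r,t)$-exact LRCs (ELRCs). For linear FLRCs they proved
\[
n\geq k+\left\lceil\frac{2k}r\right\rceil\quad(t=2),\qquad
n\geq k+\left\lceil\frac{2k+\lceil k/r\rceil}{r}\right\rceil\quad(t=3).
\]
Both right-hand sides equal $k+\lceil\gamma k\rceil$. They gave matching binary ELRCs for $k$ at least of order $r^2$, and left the optimal length for $t\geq4$ as an open problem.

\subsection{Our Contribution}

For $D>0$, let $h(D,t)$ be the least number of edges in a simple graph that has average degree at least $D$ and no cycle of length at most $t$. Our results are as follows.

1) Every $(n,k,r,t)$-FLRC, linear or not, satisfies
\begin{equation}\label{main}
n\geq k+\lceil\gamma k\rceil
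\end{equation}
(Theorem \ref{thm-bound}). Thus \eqref{rate} needs neither linearity, nor exact repair, nor $r\geq3$.

2) A binary linear ELRC attains \eqref{main} for every $k\geq4r^t$. It also does so for every $k\geq2^8h\log_2^3(2h)$, where $h=h(128r,t)$ (Theorem \ref{thm-code}). For each $r$ and $t$, this answers the question of \cite{SY} for all but finitely many $k$. For fixed $t\geq4$, the second threshold is $O(r^{3t/4}\log^3r)$.

3) The second threshold is nearly best possible. Fix $t\geq3$. There is a constant $\eta>0$ such that, for large $r$, no linear ELRC attains \eqref{main} at any $k$ with $2r/\eta\leq k<h(\eta r,t)/2$. If $t$ is odd, no FLRC does (Corollary \ref{cor-fail}). Consequently, for $t\in\{3,4,5,6,7,10,11\}$, the dimension from which linear ELRCs attain \eqref{main} is $r^{\lfloor t/2\rfloor+1+o(1)}$. For the other $t\geq3$, the same statement is equivalent to the exponent form of the girth conjecture of Erd\H{o}s (Corollary \ref{cor-threshold}).

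4) For $t=2$, FLRCs attain \eqref{main} for every $k>r$, including parameters at which no linear ELRC does (Theorem \ref{thm-two} and Remark \ref{rem-gap}).

\subsection{Organization}

Section II contains the definitions, and Section III the properties of minimal repair graphs that we need. We prove the lower bounds in Section IV and give the constructions in Section V. Section VI lists what remains open. Three longer proofs are in the appendices.

\section{Preliminary}

We write $[n]=\{1,\ldots,n\}$ and $\overline E=[n]\setminus E$. Throughout,
\[
p=\lfloor t/2\rfloor,\qquad s=\lceil t/2\rceil,\qquad \beta_i=\sum_{j=1}^ir^{-j}\quad(\beta_0=0).
\]
Then $\gamma=\beta_p+\beta_s$, $r\beta_i=1+\beta_{i-1}$ and $(r-1)\beta_i=1-r^{-i}$. In a multigraph, loops and pairs of parallel edges count as cycles of length $1$ and $2$.

For fixed $t\geq2$ and $D\to\infty$, the following estimates are known:
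\begin{equation}\label{girth}
h(D,t)=\Omega(D^{p+1}),\qquad
h(D,t)=\begin{cases}O(D^{p+1}),&p\in\{1,2,3,5\},\\ O(D^{\lfloor3p/2\rfloor}),&p\geq2.\end{cases}
\end{equation}
The lower estimate is the Moore bound. The upper estimates come from complete bipartite graphs and generalized polygons \cite{Benson}, and from the graphs of Lazebnik, Ustimenko and Woldar \cite{LUW}. The girth conjecture \cite{Erdos} asserts that $h(D,t)=O(D^{p+1})$ for every $t$.

\subsection{Locally repairable code (LRC)}

An \emph{$(n,k)$ code} $\mathcal C$ is a subset of $Q^n$ of size $|Q|^k$, where $Q$ is a finite alphabet with $|Q|\geq2$, or a $k$-dimensional subspace of $\mathbb F^n$ for a field $\mathbb F$. We call its coordinates \emph{symbols}, and write $\mathcal C|_E$ for its projection on $E$.

\begin{defn}
A set $R\subseteq[n]\setminus\{i\}$ with $|R|\leq r$ is a \emph{repair set} of $i$ if any two codewords that agree on $R$ also agree at $i$. The code is \emph{$(E,r)$-repairable} if $E$ has an ordering $i_1,i_2,\ldots$ in which each $i_j$ has a repair set $R_j\subseteq\overline E\cup\{i_1,\ldots,i_{j-1}\}$.
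\end{defn}

\begin{defn}\label{def-flrc}
An \emph{$(n,k,r,t)$-FLRC} is a nonempty family of $(n,k)$ codes with the following property. For each member $\mathcal C$ and each $E\subseteq[n]$ with $|E|\leq t$, some member $\mathcal C'$ is $(E,r)$-repairable and satisfies $\mathcal C'|_{\overline E}=\mathcal C|_{\overline E}$. An \emph{$(n,k,r,t)$-ELRC} is an FLRC with a single member.
\end{defn}

For linear codes these are the definitions of \cite{SY}.

\subsection{Repair graph of LRC}

\begin{defn}[cf.\ \cite{SY}]
A \emph{repair graph} of $\mathcal C$ is a directed acyclic graph on $[n]$ whose nodes are divided into \emph{sources} and \emph{inner nodes}. A source has no in-neighbor, and the set $\mathrm{In}(i)$ of in-neighbors of an inner node $i$ is a repair set of $i$. The set $\mathrm{In}(i)\cup\{i\}$ is the \emph{check} of the inner node $i$. A \emph{minimal repair graph} of an FLRC is one with the fewest sources among all repair graphs of all its members.
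\end{defn}

A codeword is determined by its values at the sources. So a repair graph with $m$ checks satisfies
\begin{equation}\label{dim}
k\leq n-m.
\end{equation}

\begin{defn}
Consider an indexed family of subsets of $[n]$, called checks, each of size at most $r+1$. Let $N(E)$ be the set of checks that meet $E$. The family is an \emph{$(r,t)$-system} if
\begin{equation}\label{hall}
|N(E)|\geq|E|\quad\text{whenever }|E|\leq t.
\end{equation}
The \emph{weight} of a symbol is the number of checks containing it. A \emph{root} is a check that contains a symbol of weight $1$. The \emph{link graph} is the multigraph whose vertices are the checks and whose edges are the symbols of weight $2$.
\end{defn}

\section{Properties of Minimal Repair Graph}

The first part of the next lemma is the key lemma of \cite{SY}, restated in terms of checks. We repeat its proof because we need nonlinear codes and the case of equality.

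\begin{lem}\label{lem-exchange}
Let $G$ be a minimal repair graph of an $(n,k,r,t)$-FLRC.
\begin{itemize}
\item[1)] The checks of $G$ form an $(r,t)$-system.
\item[2)] Suppose $1\leq|E|=|N(E)|\leq t$. Then one can remove the checks in $N(E)$ and add $|E|$ checks so that the result is again a minimal repair graph, in which one of the added checks is a root.
\end{itemize}
\end{lem}
\begin{IEEEproof}
Let $G$ belong to $\mathcal C$, let $|E|\leq t$, and take $\mathcal C'$ as in Definition \ref{def-flrc}, with ordering $i_1,i_2,\ldots$ and repair sets $R_j$. Turn each inner node whose check meets $E$ into a source, deleting the arcs that enter it. Then make each $i_j$ an inner node with $\mathrm{In}(i_j)=R_j$.

The retained checks lie in $\overline E$, so their repair sets are valid for $\mathcal C'$. No arc goes from $E$ to $\overline E$, and the arcs inside $E$ respect the ordering. Hence we have a repair graph of $\mathcal C'$. The number of checks has changed by $|E|-|N(E)|$, and minimality gives 1). If the change is zero, the new graph is minimal too. The last symbol of the ordering lies only in its own check, which gives 2).
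\end{IEEEproof}

\begin{lem}\label{lem-system}
Consider an $(r,t)$-system with $m$ checks, where $r,t\geq2$, and let $b$ be the number of edges of its link graph.
\begin{itemize}
\item[1)] Every symbol has weight at least $1$, and each check contains at most one symbol of weight $1$.
\item[2)] No root lies on a cycle of length at most $t-1$ in the link graph.
\item[3)] If $t\geq3$, any two checks are joined by at most two edges.
\item[4)] If $\eta\geq1/r$ and $mr\leq(2+\eta)(n-m)$, then $m(r+1)-2b\leq4\eta mr$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
Claims 1)--3) follow from \eqref{hall}. For 2), apply it to the edges of the cycle together with the symbol of weight $1$ in the root.

For 4), let $n_1\leq m$ symbols have weight $1$, and let $n_3$ symbols have weight at least $3$. Counting incidences gives $2n-n_1+n_3\leq m(r+1)$. Hence
\[
2n+n_3\leq m(r+2)\leq(2+\eta)n .
\]
So $n_3\leq\eta n$ and $n\leq mr$. Since $b=n-n_1-n_3$, we obtain
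\[
m(r+1)-2b\leq m(r+3)-2n+2\eta n\leq m+3\eta n\leq4\eta mr,
\]
as claimed.
\end{IEEEproof}

\section{Bound of Code Length}

\subsection{Code Length for $(n,k,r,t)$-FLRC}

\begin{thm}\label{thm-bound}
For all positive integers $k,r,t$, every $(n,k,r,t)$-FLRC satisfies $n\geq k+\lceil\gamma k\rceil$.
\end{thm}

The levels in the proof correspond to the staircase form of the parity-check matrix in \cite{BKK}. We do the counting by a charging argument, which also covers $r=2$.

\begin{IEEEproof}
Take a minimal repair graph with $m$ checks. By \eqref{dim}, it suffices to prove $m\geq\gamma(n-m)$, that is,
\begin{equation}\label{charge}
\gamma n\leq(1+\gamma)m.
\end{equation}
If $t=1$, every symbol lies in a check, so $n\leq(r+1)m$, which is \eqref{charge}. If $r=1$, let $E_v$ be the set of nodes reachable from a source $v$, including $v$. These sets are disjoint, and $|N(E_v)|=|E_v|-1$. So $|E_v|\geq t+1$ by \eqref{hall}, and $n\geq(t+1)(n-m)$, which is again \eqref{charge}.

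Now let $r,t\geq2$. The \emph{level} of a check is $1$ plus its distance from the set of roots in the link graph, and may be infinite. To each check of level $i\leq s$ we assign a \emph{parent symbol}. For $i=1$ this is its symbol of weight $1$. For $i>1$ it is an edge joining it to a check of level $i-1$, which we call its parent. Different checks have different parent symbols.

\textbf{Claim 1}: If $x$ is not a parent symbol and all checks containing $x$ have level at most $s$, then their levels add up to at least $t$.

To see this, let $P$ consist of these checks and all their ancestors. Then $|P|$ is at most the sum of the levels. The parent symbols of $P$, together with $x$, form a set $E$ with $|E|=|P|+1$ and $N(E)\subseteq P$. By \eqref{hall}, $|P|\geq t$, and the claim follows.

Let each check of level $i\leq s$ give charge $\gamma-\beta_{i-1}$ to its parent symbol and $\beta_i$ to each of its other symbols. Its total is at most $\gamma-\beta_{i-1}+r\beta_i=1+\gamma$. Let each remaining check give $\beta_s$ to each of its symbols. Its total is at most $(r+1)\beta_s=1+\beta_{s-1}+\beta_s\leq1+\gamma$. So \eqref{charge} holds if every symbol receives at least $\gamma$.

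A parent symbol receives exactly $\gamma$. Any other symbol $x$ has weight at least $2$, and it receives $\beta_{\min(i,s)}$ from each check of level $i$ that contains it. There are three cases.

Case 1: $x$ has weight $2$. Its checks have levels $i\leq j\leq i+1$. If $j>s$, then $i\geq s$, and $x$ receives $2\beta_s\geq\gamma$. Otherwise $i+j\geq t$ by Claim 1. Then $j=s$ and $i\geq p$, so $x$ receives at least $\beta_p+\beta_s=\gamma$.

Case 2: $x$ has weight at least $3$, and $r\geq3$ or $t\leq3$. Then $x$ receives at least $3/r$. This is enough, since $\gamma<2/(r-1)$ and $\gamma\leq t/r$.

Case 3: $x$ has weight at least $3$, $r=2$ and $t\geq4$. Here $\gamma<2$, $\beta_1=1/2$, $\beta_2=3/4$ and $s\geq2$. If $x$ has weight at least $4$, or lies in at most one root, it receives at least $2$. Otherwise it lies in exactly three checks, two of which are roots. Since $s+1<t$, Claim 1 shows that the third has level at least $s$. So $x$ receives $1+\beta_s>\gamma$.
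\end{IEEEproof}

\subsection{Code Length for Small Dimension}

We next show that a code whose redundancy is close to $2k/r$ cannot be short.

\begin{thm}\label{thm-short}
Let $t\geq3$ and $\eta=2^{-16}t^{-2}$. If an $(n,k,r,t)$-FLRC has $n-k\leq(2+\eta)k/r$, then the following hold:
\begin{itemize}
\item[1)] $n\geq h(\eta r,t)$ if $t$ is odd, and $n\geq h(\eta r,t-1)$ if $t$ is even.
\item[2)] $n\geq h(\eta r,t)$ if the code is a linear ELRC.
\end{itemize}
\end{thm}
\begin{IEEEproof}
See Appendix A for 1) and Appendix B for 2).
\end{IEEEproof}

\begin{cor}\label{cor-fail}
Let $t\geq3$, $\eta=2^{-16}t^{-2}$, $r\geq5/\eta$ and $2r/\eta\leq k<h(\eta r,t)/2$. Then every linear $(n,k,r,t)$-ELRC has $n>k+\lceil\gamma k\rceil$. The same holds for every FLRC if $t$ is odd or if $k<h(\eta r,t-1)/2$.
\end{cor}
\begin{IEEEproof}
If $n=k+\lceil\gamma k\rceil$, then $n-k<2k/(r-1)+1\leq(2+\eta)k/r$. In particular $n\leq2k$, which contradicts Theorem \ref{thm-short}.
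\end{IEEEproof}

\section{Code Construction}

We obtain ELRCs from graphs in the way used in \cite{RMV,BKK}.

\begin{lem}\label{lem-graph}
Suppose a graph has $m+1$ vertices, $k+m$ edges and no cycle of length at most $t$. Suppose also that every vertex, except possibly one vertex $\infty$, has degree at most $r+1$. Then there is a binary linear $(k+m,k,r,t)$-ELRC.
\end{lem}
\begin{IEEEproof}
Put a bit on each edge, and require the bits at each vertex other than $\infty$ to sum to zero. The solutions form a space of dimension at least $k$. Take a subspace of dimension $k$. A nonempty set of at most $t$ erased edges is a forest, so some vertex other than $\infty$ meets exactly one of them. That edge is the sum of at most $r$ available edges. Repair it and repeat.
\end{IEEEproof}

\subsection{Optimal $(n,k,r,t)$-ELRC}

Let $r,t\geq2$ and $k\geq r^{p+1}$. Put
\[
m=\lceil\gamma k\rceil,\qquad a=2k-(r-1)m,\qquad
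\tau=1+r+\cdots+r^{p-1}=r^p\beta_p,\qquad f=m-a\tau .
\]
Since $2-(r-1)\gamma=r^{-p}+r^{-s}$, we have $0<a\leq k(r^{-p}+r^{-s})$. For even $t$ this gives $a\tau\leq\gamma k$, so $f\geq0$. For odd $t$ it gives $a\tau\leq k(1+1/r)\beta_p=\gamma k-k/r$. So $f\geq k/r$, and
\begin{equation}\label{odd}
(r+1)f\geq ar^p\qquad(t\text{ odd}).
\end{equation}

\begin{defn}
The \emph{skeleton} consists of $a$ complete $r$-ary trees of depth $p-1$ and $f$ isolated vertices, called \emph{free} vertices. Each leaf carries $r$ \emph{stubs} (half-edges), and each free vertex carries $r+1$ stubs. For $p=1$, a tree is a single vertex, which is both its root and its leaf. A \emph{pairing} joins all the stubs in pairs to form edges; for odd $t$ we require each such edge to have a free end. A pairing is \emph{good} if the resulting multigraph has no cycle of length at most $t$.
\end{defn}

The skeleton has $m$ vertices. From $r^p=(r-1)\tau+1$, the number of stubs is
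\begin{equation}\label{stubs}
ar^p+(r+1)f=2(k+f).
\end{equation}
By \eqref{odd} and \eqref{stubs}, pairings exist. When $\gamma k$ is an integer, this is the layered structure found in \cite{BKK}. The additional free vertices let us treat every $k$. It remains to find a good pairing. Our first method is a switching argument in the manner of Erd\H{o}s and Sachs \cite{ES}.

\begin{lem}\label{lem-switch}
If $k\geq4r^t$, there is a good pairing.
\end{lem}
\begin{IEEEproof}
Choose a pairing for which the list of the numbers of cycles of lengths $1,\ldots,t$ is lexicographically least. Suppose a shortest cycle has length $g\leq t$. It contains an edge $xy$ of the pairing. All degrees are at most $r+1$, so at most $1+2(r+\cdots+r^t)<4r^t$ edges have an end within distance $t-1$ of $\{x,y\}$. By \eqref{stubs}, some edge $x'y'$ of the pairing has both ends at distance at least $t$ from $\{x,y\}$. For odd $t$, name the ends so that $y$ and $y'$ are free. Replacing $xy,x'y'$ by $xy',x'y$ gives another pairing.

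Consider a cycle that uses a new edge, and delete the new edges from it. If one of the remaining paths joins $\{x,y\}$ to $\{x',y'\}$, the cycle is longer than $t$. Otherwise there remain a path from $x$ to $y$ and a path from $x'$ to $y'$. Each has length at least $g-1$, so the cycle has length at least $2g$. We have thus destroyed a cycle of length $g$ and created none of length at most $g$, a contradiction.
\end{IEEEproof}

Our second method maps the skeleton into a small graph of large girth, injectively on the edges at each vertex. The construction of \cite{BKK2} also inherits its girth from an auxiliary graph, but it uses a whole copy of a layered graph for each auxiliary vertex, which costs a factor of about $r^p$. We avoid this factor by placing the trees at random and correcting the errors with a flow.

\begin{lem}\label{lem-host}
Let $h=h(128r,t)$. If $k\geq2^8h\log_2^3(2h)$, then $k\geq r^{p+1}$ and there is a good pairing.
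\end{lem}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

\textbf{Construction 1}: Take the graph of a good pairing. Add a vertex $\infty$ and join it to the roots of the $a$ trees. Apply Lemma \ref{lem-graph} to this graph.

\begin{thm}\label{thm-code}
Let $k,r,t$ be positive integers and $h=h(128r,t)$. If
\[
k\geq\min\{4r^t,\ 2^8h\log_2^3(2h)\},
\]
then there is a binary linear $(k+\lceil\gamma k\rceil,k,r,t)$-ELRC. Hence the least length of an FLRC, and of an ELRC, with parameters $k,r,t$ is exactly $k+\lceil\gamma k\rceil$.
\end{thm}
\begin{IEEEproof}
For $r=1$, store $t+1$ copies of each information symbol. For $t=1$, divide the information symbols into $\lceil k/r\rceil$ groups of size at most $r$ and add a parity to each. For $r,t\geq2$, Lemmas \ref{lem-switch} and \ref{lem-host} provide a good pairing, and we check that Construction 1 is valid.

The $m$ vertices other than $\infty$ have degree $r+1$, so there are $(m(r+1)+a)/2=k+m$ edges. A cycle avoiding $\infty$ is longer than $t$ because the pairing is good. A cycle through $\infty$ descends, in each direction, along $p$ edges to a leaf, and these two leaves are in different trees. The rest of the cycle has at least one edge. For odd $t$ it has at least two, since no two leaves are adjacent. In both cases the length is at least $t+1$. The last assertion follows from Theorem \ref{thm-bound}.
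\end{IEEEproof}

Let $k_0(r,t)$ be the least positive integer such that linear ELRCs attain \eqref{main} for all $k\geq k_0(r,t)$. Corollary \ref{cor-fail}, Theorem \ref{thm-code} and \eqref{girth} together give the following.

\begin{cor}\label{cor-threshold}
Fix $t\geq3$ and let $\eta=2^{-16}t^{-2}$. For all large $r$,
\[
\tfrac12h(\eta r,t)\leq k_0(r,t)\leq O\big(h(128r,t)\log^3r\big).
\]
In particular, $k_0(r,t)=O(r^{3t/4}\log^3r)$ for $t\geq4$. Moreover, $k_0(r,t)=r^{p+1+o(1)}$ if and only if $h(D,t)=D^{p+1+o(1)}$, and this is the case for $t\in\{3,4,5,6,7,10,11\}$. For odd $t$, all these statements remain true if $k_0$ is defined with arbitrary FLRCs.
\end{cor}

\subsection{Optimal $(n,k,r,2)$-FLRC}

For two erasures, functional repair removes the threshold.

\begin{thm}\label{thm-two}
For all $k>r$ and every field $\mathbb F$ with more than $r$ elements, there is a linear $(k+\lceil2k/r\rceil,k,r,2)$-FLRC over $\mathbb F$.
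\end{thm}
\begin{IEEEproof}
Let $m=\lceil2k/r\rceil\geq3$. Form a multigraph on $\mathbb Z_m$ whose $j$th edge joins $2j-1$ and $2j$, for $j\in[k]$. It has no loops, and its degrees are at most $\lceil2k/m\rceil\leq r$. Let $M$ be an $m\times k$ matrix whose $j$th column is nonzero exactly at the ends of the $j$th edge. Since $|\mathbb F|>r$, we can make the columns of parallel edges pairwise independent. The rows of $[I_m\mid M]$ have weight at most $r+1$. Our family consists of the null spaces of all column permutations $H$ of this matrix.

Let $\mathcal C$ be the null space of $H$, and let $|E|\leq2$. Unless $E$ consists of two parallel edges, its columns have distinct nonempty supports, and the rows of $H$ repair $E$ exactly.

Suppose $E$ consists of two edges between $u$ and $v$. Their columns span the coordinates $u$ and $v$, so $\mathcal C|_{\overline E}$ is defined by the other $m-2$ rows alone. Exchange these two columns with the unit columns of $u$ and $v$, and let $\mathcal C'$ be the resulting member of the family. The other $m-2$ rows are unchanged, and for the same reason they define $\mathcal C'|_{\overline E}$. So $\mathcal C'|_{\overline E}=\mathcal C|_{\overline E}$. Rows $u$ and $v$ now show that $\mathcal C'$ is $(E,r)$-repairable.
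\end{IEEEproof}

\begin{rem}\label{rem-gap}
By \cite[Section III]{BPK}, a linear $(n,k,r,2)$-ELRC of rate $r/(r+2)$ over a finite field is a direct product of $[r+2,r]$ MDS codes and of at most one code that has one parity for each vertex of a simple $r$-regular graph. So its redundancy is even or at least $r+1$. For even $r\geq4$ and $k=3r/2$, Theorem \ref{thm-two} gives this rate with redundancy $3$. Thus, for example, a $(9,6,4,2)$-FLRC exists but no linear $(9,6,4,2)$-ELRC does. A gap between functional and exact repair in the different model of locally repairable regenerating codes appears in \cite{AW}.
\end{rem}

\section{Conclusions}

For every $r$ and $t$, the optimal length of an FLRC is $k+\lceil\gamma k\rceil$ once $k$ exceeds an explicit threshold. In this range, nothing is gained from functional repair, nonlinearity or large alphabets. For linear exact repair with $t\geq3$, and for functional repair with odd $t\geq3$, we have expressed the true threshold through the extremal function $h$, up to a constant factor in the degree and a logarithmic factor.

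We have not determined the optimal length below the threshold for $t\geq3$. For functional repair with even $t\geq4$, our lower estimate of the threshold involves $h(\cdot,t-1)$ and our upper estimate involves $h(\cdot,t)$, and we do not know which is correct. We also do not know whether the logarithmic factor is needed.

\appendices

\section{Proof of Part 1) of Theorem \ref{thm-short}}

If $\eta r\leq1$, then $h(\eta r,\cdot)=1$ and there is nothing to prove. So let $r>1/\eta$. All minimal repair graphs have the same number $m$ of checks. By \eqref{dim} and 4) of Lemma \ref{lem-system}, the link graph of each of them satisfies
\begin{equation}\label{defect}
\sum_{c}\big(r+1-\deg(c)\big)\leq4\eta mr,
\end{equation}
where $c$ runs over the checks. It therefore has at least $(\frac12-2\eta)mr$ edges. By 3) of Lemma \ref{lem-system} it has at most $m(m-1)$ edges, so $m\geq r/4$. Put $\epsilon=64\eta=2^{-10}t^{-2}$ and $T=\lfloor\epsilon m\rfloor$. Then $T\geq\epsilon m/2$.

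The idea is to erase short cycles repeatedly. Each repair creates a root, and no short cycle passes through a root.

\textbf{Step 1}: Construct minimal repair graphs $G_0,\ldots,G_T$.

Let $G_0$ be any minimal repair graph, and call its checks \emph{old}. A check added later is not old, even if it equals an old check as a set. A symbol is \emph{clean} at time $i$ if, in each of $G_0,\ldots,G_i$, it has weight $2$ and both of its checks are old. An old check of $G_i$ is \emph{eligible} if at most $r/(8t)$ of its symbols are not clean at time $i$. Let $\mathcal H_i$ be the multigraph formed by the eligible checks and the clean symbols joining them.

If $\mathcal H_i$ has a cycle of length at most $t$, let $E$ be its edge set. Then $N(E)$ is its vertex set, so $|N(E)|=|E|$. Let $G_{i+1}$ be given by 2) of Lemma \ref{lem-exchange}, and let $v_{i+1}$ be an added check that is a root of $G_{i+1}$. Only old checks are ever removed.

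In each round, at most $2t(r+1)\leq4tr$ symbols cease to be clean. So at most $4\epsilon tmr$ do so up to any time $i\leq T$. By \eqref{defect} for $G_0$, the number of incidences between old checks and symbols that are not clean is at most $4\eta mr+8\epsilon tmr\leq9\epsilon tmr$. Hence at most $72\epsilon t^2m$ old checks of $G_i$ are ineligible, and they contain at most $144\epsilon t^2mr$ symbols. The number of edges of $\mathcal H_i$ is therefore at least
\[
\left(\tfrac12-2\eta-4\epsilon t-144\epsilon t^2\right)mr\geq mr/4 .
\]
If $\mathcal H_i$ has no cycle of length at most $t$, this gives $n\geq h(r/2,t)$ and we are done. So we may assume that the process reaches $G_T$.

\textbf{Step 2}: Find a subgraph of large girth in the link graph of $G_T$.

By \eqref{defect}, the degrees of $v_1,\ldots,v_T$ in this link graph add up to at least $Tr-4\eta mr\geq7Tr/8$. Call a symbol \emph{spoiled} if, in some round, it lay in a removed check and was not clean just before that round, or it lay in two checks removed in that round. By eligibility and 3) of Lemma \ref{lem-system}, a round spoils at most $r/8+t^2\leq3r/16$ symbols. Spoiled edges thus contribute at most $3Tr/8$ to the degree sum, and unspoiled edges contribute at least $Tr/2$.

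Let $x$ be an unspoiled edge at $v_i$. We make two observations.

a) The other end of $x$ is old. Otherwise all old checks containing $x$, of which there is at least one, have been removed. Consider the last round in which one of them was removed. Either $x$ was not clean before that round, or both of its checks were removed in it. Both alternatives spoil $x$.

b) In each $G_j$ with $i\leq j\leq T$, the symbol $x$ lies only in these two checks. Indeed, a third check would be removed in a later round, when $x$ is not clean because it lies in $v_i$.

By a), the unspoiled edges at $v_1,\ldots,v_T$ form a bipartite multigraph with at least $Tr/2$ edges and at most $m$ vertices. Its average degree is at least $\epsilon r/2\geq\eta r$. Suppose it has a cycle of length at most $t-1$, and let $j$ be the largest index such that $v_j$ lies on the cycle. By b), this is a cycle of the link graph of $G_j$ through the root $v_j$, contrary to 2) of Lemma \ref{lem-system}. Since the edges are distinct symbols, $n\geq h(\eta r,t-1)$. For odd $t$, a bipartite graph has no cycle of length $t$ either, so $n\geq h(\eta r,t)$.

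\section{Proof of Part 2) of Theorem \ref{thm-short}}

Again we may assume $r>1/\eta$. Let the rows of $H$ be a maximal independent set of dual codewords of weight at most $r+1$, and let $m\leq n-k$ be their number. For every nonempty $E$ with $|E|\leq t$, the repair of the first symbol of $E$ gives a vector of weight at most $r+1$ in the row space of $H$ whose support meets $E$ exactly once. So $E$ is not the support of a vector in the null space of $H$. Hence any $t$ or fewer columns of $H$ are independent, and the supports of the rows form an $(r,t)$-system.

By 4) of Lemma \ref{lem-system}, its link graph has at least $0.49mr$ edges. It therefore has a subgraph $K$ of minimum degree at least $0.49r$. Edge multiplicities are at most $2$. So it suffices to find a subgraph of $K$ with average degree at least $r/10$ and no cycle of length between $3$ and $t$, since we can then delete one edge from each parallel pair.

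If $K$ has no such cycle, we are done. Otherwise let $E$ be the edge set of one, and let $z=\lambda H$ have weight at most $r+1$ and support meeting $E$ exactly once. Let $Y$ be the set of vertices $c$ of $K$ with $\lambda_c\neq0$. Every edge of $K$ with exactly one end in $Y$ is in the support of $z$. The cycle meets $Y$. It cannot leave $Y$, since it would then have two such edges. So $|Y|\geq3$.

Let $K'$ be obtained from the subgraph of $K$ induced on $Y$ by deleting the edges in the support of $z$. At most $\min\{r+1,|Y|(|Y|-1)\}$ edges in this support have both ends in $Y$. So the average degree of $K'$ is at least
\[
0.49r-\frac{r+1}{|Y|}-\min\left\{\frac{r+1}{|Y|},\,|Y|-1\right\}
\geq0.49r-\frac{r+1}3-4\geq\frac r{10},
\]
where the first inequality follows by treating $|Y|\leq5$ and $|Y|\geq6$ separately. Finally, the columns of a cycle of length $g$ in $K'$ are supported on $g$ rows and are orthogonal to the nonzero restriction of $\lambda$ to these rows. They are therefore dependent, which forces $g>t$.

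\section{Proof of Lemma \ref{lem-host}}

Put $\ell=\log_2(2h)$ and $\phi=1/(4\ell)$. For a vertex set $S$, let $\vol(S)$ be the sum of its degrees, and let $\partial(S)$ be the number of edges leaving it. We use the Chernoff bound in this form: if $Z$ is binomial with mean at most $\nu$ and $0<\xi\leq1$, then
\begin{equation}\label{chernoff}
\Pr\big(|Z-\mathbb EZ|\geq\xi\nu\big)\leq2\exp(-\xi^2\nu/3).
\end{equation}

\textbf{Step 1}: Choose a host graph.

We use a standard decomposition along sparse cuts (cf.\ \cite{KVV}). Take a graph that realizes $h(128r,t)$. It has at most $h/(64r)$ vertices, and it has a bipartite subgraph with $h_0\geq h/2$ edges. Apply the following operations to this subgraph for as long as possible:
\begin{itemize}
\item Delete a vertex of degree less than $16r$.
\item If a component $K$ contains a set $S$ with $\vol(S)\leq\vol(K)/2$ and $\partial(S)<\phi\vol(S)$, delete the edges leaving $S$.
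\end{itemize}
The first operation deletes fewer than $h/4\leq h_0/2$ edges in total. For the second, charge $\phi$ to each end of an edge at a vertex of $S$. Whenever an end is charged, the volume of its component is at least halved, so it is charged at most $\ell$ times. Thus the second operation deletes at most $2h_0\phi\ell=h_0/2$ edges in total.

Some component $\Gamma$ therefore survives. Let it have sides $A,B$ and $e\leq h$ edges. It has minimum degree at least $16r$ and no cycle of length at most $t$, and every vertex set $S$ satisfies
\begin{equation}\label{expand}
\partial(S)\geq\phi\min\{\vol(S),\,2e-\vol(S)\}.
\end{equation}
At least $(16r-1)^p\geq r^p$ vertices are at distance $p$ from a given vertex, and they lie on one side. So $e\geq16r^{p+1}$. In particular, $k\geq r^{p+1}$.

\textbf{Step 2}: Assign each tree and each free vertex to a side.

Let $\sigma_A$ and $\sigma_B$ be the numbers of stubs assigned to the two sides. The difference $\Delta=\sigma_B-\sigma_A$ is even by \eqref{stubs}. For even $t$, assign $\lceil a/2\rceil$ trees and $\lceil f/2\rceil$ free vertices to $B$, and the rest to $A$. For odd $t$, first assign all trees to $A$ and all free vertices to $B$, so that $\Delta\geq0$ by \eqref{odd}. Then move free vertices to $A$, one at a time, until $\Delta<2(r+1)$. In both cases,
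\[
0\leq\Delta\leq3r^p\leq e/r .
\]
Put $\rho=\sigma_A/e$. Since $\sigma_A=k+f-\Delta/2$, we have $\rho\geq k/h-1\geq200\ell^3$. Also $\sigma_B/e\leq2\rho$.

\textbf{Step 3}: Place the vertices of the skeleton at vertices of $\Gamma$.

The trees are placed independently. For a tree assigned to side $X$, choose an edge of $\Gamma$ uniformly at random, and call it the \emph{entry edge} of the root. Place the root at the end of this edge from which walks of length $p-1$ finish in $X$. Once a non-leaf vertex has been placed at $u$, choose uniformly an ordered $r$-tuple of distinct edges at $u$ other than its entry edge. These are the entry edges of its children, which are placed at their other ends.

The entry edge of each fixed tree vertex is uniform on the edges of $\Gamma$. Indeed, by induction, a given edge leaving $u$ is chosen with probability $\frac{\deg(u)-1}{e}\cdot\frac1{\deg(u)-1}$. The leaves of one tree are placed at distinct vertices, because $\Gamma$ has no cycle of length at most $2p$. So the number $Z_u$ of leaves at $u\in X$ is binomial, with mean
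\[
a_Xr^{p-1}\deg(u)/e\leq2\rho\deg(u)/r,
\]
where $a_X$ is the number of trees assigned to $X$. The number of leaves at $u$ with a given entry edge is binomial with mean at most $\rho$.

Apply \eqref{chernoff} to the first variables with $\nu=2\rho\deg(u)/r\geq32\rho$ and $\xi=\phi/8$, and to the second with $\nu=\rho$ and $\xi=1$. There are at most $3h$ variables. Each deviation has probability at most $2\exp(-\phi^2\rho/6)\leq2\exp(-2\ell)<1/(3h)$. So we can fix a placement such that, at every $u$,
\begin{itemize}
\item[(i)] $r|Z_u-\mathbb EZ_u|\leq\phi\rho\deg(u)/4$;
\item[(ii)] at most $2\rho$ leaves have the same entry edge.
\end{itemize}

Next, place the $f_X$ free vertices assigned to $X$ so that the number at each $u\in X$ is $f_X\deg(u)/e$, rounded up or down. Likewise, round the numbers $\Delta\deg(u)/(2e)$, $u\in B$, to integers $q_u$ with sum $\Delta/2$. Put $q_u=0$ for $u\in A$. Then $q_u\leq\deg(u)/r$. Let $b_u$ be the number of stubs at $u$ minus $2q_u$. The roundings affect $b_u$ by at most $r+3\leq\phi\rho\deg(u)/4$. Together with (i), this gives
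\begin{equation}\label{balance}
\sum_{u\in A}b_u=\sum_{u\in B}b_u=\rho e,\qquad |b_u-\rho\deg(u)|\leq\phi\rho\deg(u)/2 .
\end{equation}
In particular, $b_u\geq\frac78\rho\deg(u)\geq14r\rho$.

\textbf{Step 4}: Remove the imbalance between the sides.

Call the leaves and the free vertices \emph{terminals}. At each $u\in B$, choose $q_u$ disjoint pairs of terminals such that no pair has a common entry edge. (Free vertices have no entry edge.) This can be done greedily. There are at least $b_u/(r+1)\geq\rho\deg(u)/(2r)$ terminals at $u$, so at least $(\rho/2-2)\deg(u)/r>2\rho$ of them are always unused, and (ii) applies.

Join the two terminals of each pair by an \emph{internal edge}, using one stub of each. Exactly $b_u$ stubs now remain at each vertex $u$ of $\Gamma$. A \emph{group} is one of these pairs, or a terminal that is in no pair.

\textbf{Step 5}: Decide how often each edge of $\Gamma$ is used.

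Put $z_u=b_u-\rho\deg(u)$ for $u\in A$, and $z_u=\rho\deg(u)-b_u$ for $u\in B$. These numbers sum to zero. By \eqref{balance} and \eqref{expand}, $|\sum_{u\in S}z_u|\leq\frac\rho2\partial(S)$ for every $S$. By the max-flow min-cut theorem, there is a real flow of absolute value at most $\rho/2$ on each edge, with net outflow $z_u$ at each $u$.

Measure this flow from $A$ to $B$, and add $\rho$ on every edge. We obtain edge values in $[\rho/2,3\rho/2]$ whose sum at each $u$ is $b_u$. The incidence matrix of a bipartite graph is totally unimodular. So there are integers $y_\alpha\in[0,2\rho]$, one for each edge $\alpha$, with the same sums.

\textbf{Step 6}: Pair the remaining stubs.

Fix $u$. We label the remaining stubs at $u$ with edges at $u$, using each $\alpha$ exactly $y_\alpha$ times. The \emph{list} of a group consists of the labels of its stubs and the entry edges of its leaves, so it has at most $2r$ entries. Choose a labeling that minimizes the total number of pairs of equal entries within lists.

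Suppose the list of a group $K$ repeats $\alpha$. By Step 4, some stub of $K$ has label $\alpha$. At most $4r\rho$ stubs at $u$ have a label in the list of $K$. By (ii), at most $4\rho$ lists at $u$ contain $\alpha$, and their groups have at most $8r\rho$ stubs. Since $b_u>12r\rho$, some stub is of neither kind. Exchanging its label with that of the stub of $K$ reduces the number of equal pairs, a contradiction. So no list has a repeated entry.

For each edge $\alpha=uv$ of $\Gamma$, match the $y_\alpha$ stubs labeled $\alpha$ at $u$ with those at $v$. Together with the internal edges, this joins all the stubs. For odd $t$, all terminals on side $B$ are free, so every edge formed has a free end. Thus we have a pairing.

\textbf{Step 7}: Verify that the pairing is good.

Every edge that is not internal corresponds to an edge of $\Gamma$: a tree edge to the entry edge of the child, and a paired edge to its label. Distinct such edges at the same non-leaf tree vertex, or at the same group, correspond to distinct edges of $\Gamma$. The internal edges form a matching. Hence a cycle of length at most $t$, with its internal edges omitted, would give a closed walk in $\Gamma$ of length between $1$ and $t$ in which consecutive edges differ. Such a walk contains a cycle of length at most $t$, and $\Gamma$ has none. This proves Lemma \ref{lem-host}.

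\end{document}
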